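\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Entire graphs of slope less than three]
{A short proof of the Bernstein type theorem for entire graphs of slope less than three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jost, Xin and Yang proved that an entire graph with parallel mean curvature, in any dimension and codimension, is an affine plane if its slope $v$ is bounded by a constant less than $3$. We give a short proof. Two elementary inequalities show that $v^9$ is strongly subharmonic, and two applications of the mean value formula for minimal submanifolds then give flatness. No regularity theory for harmonic maps or varifolds is used.
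\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\R^{n+m}$ be the graph of a smooth map $f:\R^n\to\R^m$. Its \emph{slope} is the volume element
\[
v=\Delta_f=\big[\det(I+Df^TDf)\big]^{1/2},
\]
which measures how far the Gauss map of $M$ strays from the base plane. The Bernstein problem asks for conditions under which a minimal $M$, or more generally one with parallel mean curvature, must be flat.

For minimal graphs, any bound on the slope suffices if $m=1$ (Moser \cite{m}), if $n=2$ (Chern--Osserman \cite{co}), or if $n=3$ (Barbosa \cite{b}, Fischer-Colbrie \cite{fc}). Lawson and Osserman \cite{lo} found a nonflat minimal cone with $n=4$, $m=3$ which is a graph of slope $9$. In general, therefore, the size of the bound matters.

Hildebrandt, Jost and Widman \cite{hjw} obtained a bound valid in all dimensions and codimensions by applying harmonic map theory to the Gauss map. Jost and Xin \cite{jx} raised it to any constant below $2$. Wang \cite{w} treated graphs of bounded slope for which the singular values of $Df$ satisfy $\la_i\la_j\le\Lambda<1$ for $i\ne j$, and Ding, Jost and Xin \cite{djx} allowed $\Lambda<\sqrt2$. Neither condition covers the following theorem of Jost, Xin and Yang \cite[Theorem 1.1]{jxy}, in which $\la_1\la_2$ may come arbitrarily close to $2$.

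\begin{thm}\label{main}
Let $f:\R^n\to\R^m$ be a smooth map whose graph has parallel mean curvature in $\R^{n+m}$. If $\Delta_f\le\beta_0$ on $\R^n$ for some constant $\beta_0<3$, then $f$ is affine.
\end{thm}

The proof in \cite{jxy} has two long parts. The first establishes $\Delta v\ge K|B|^2$, where $B$ is the second fundamental form, by solving a series of constrained extremal problems. The extension in \cite{jxy2} takes this inequality over from \cite{jxy}, and we know of no other proof of it. The second part deduces flatness from Moser's Harnack inequality, Green function estimates, a telescoping lemma and an iterated shrinking of the Gauss image. As noted in \cite{jxy}, it can be replaced by a blow-down and Allard's regularity theorem \cite{a}, which is the route taken in \cite{w}.

We shorten both parts. In the first we work with $v^9$ in place of $v$. The higher power strengthens a gradient term, and the extremal problems then give way to a sign observation and a sum of squares. Only a non-strict inequality has to be checked, because strictness follows by rescaling the singular values. In the second part, the mean value formula applied to $v^9$ shows that $M$ has density one at infinity. Applied to the constant $1$, it then shows that $M$ is a plane. Apart from basic submanifold geometry and real analysis, this textbook formula is the only result we quote.

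Several ingredients are not new. The reduction to minimal graphs is due to Salavessa \cite{s}, and the formula for $\Delta\log v$ comes from \cite{fc,w}; both are reproved below. Sorting the terms by their indices, and completing the square in $h_{kjj}$, follow \cite{jxy}. The mean value inequality was used for Bernstein theorems in codimension one by Ecker and Huisken \cite{eh}, and the density argument goes back to Fleming \cite{f}. What we contribute are the proofs of Lemmas \ref{l1} and \ref{l2} and of Theorem \ref{sub}, and the way these tools are combined.

\section{Geometry of graphs}

Throughout, $M$ satisfies the hypotheses of Theorem \ref{main}. We may assume that $\beta_0>1$ and $f(0)=0$. Appending zero components to $f$, we may also assume that $m\ge n$. Latin indices run from $1$ to $n$ and Greek indices from $1$ to $m$.

Write $X=(x,f(x))$ for the position vector, $H=\tr B$ for the mean curvature vector, and $S_\nu$ for the shape operator in a normal direction $\nu$. The symbols $\nabla$ and $\Delta$ refer to the induced metric. Let $D_r$ be the ball of radius $r$ about $0$ in $\R^n$, and let $\omega_n$ be the volume of $D_1$. Let $\pi:\R^{n+m}\to\R^n$ be the projection and put $A=\pi|_{TM}$. Then $A$ is invertible and $|\det A|=1/v$.

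At a given point, choose orthonormal bases $\{\epsilon_i\}$ of $\R^n$ and $\{\eta_\alpha\}$ of $\R^m$ with $Df(\epsilon_i)=\la_i\eta_i$ and $\la_i\ge0$. Put $\la_\alpha=0$ and $\epsilon_\alpha=0$ for $\alpha>n$. The vectors
\[
e_i=\frac{(\epsilon_i,\la_i\eta_i)}{\sqrt{1+\la_i^2}},\qquad
\nu_\alpha=\frac{(-\la_\alpha\epsilon_\alpha,\eta_\alpha)}{\sqrt{1+\la_\alpha^2}}
\]
form orthonormal bases of the tangent and normal spaces. We have $v^2=\prod_i(1+\la_i^2)$ and
\begin{equation}\label{proj}
\pi\nu_i=-\la_iAe_i,\qquad \pi\nu_\alpha=0\quad(\alpha>n).
\end{equation}
The coefficients of $B$ are
\[
h_{\alpha jk}=\langle B(e_j,e_k),\nu_\alpha\rangle
=\frac{\langle D^2f(\epsilon_j,\epsilon_k),\eta_\alpha\rangle}
{\sqrt{(1+\la_\alpha^2)(1+\la_j^2)(1+\la_k^2)}}.
\]
Since $1+\la_i^2\le v^2\le9$ and $f(0)=0$, it follows that
\begin{equation}\label{comp}
|D^2f|\le27|B|,\qquad |x|\le|X|\le3|x|.
\end{equation}

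\begin{lem}[Salavessa \cite{s}]\label{min}
$M$ is minimal.
\end{lem}

\begin{proof}
As $H$ is parallel, $|H|$ is constant and the differential of $H:M\to\R^{n+m}$ is $-S_H$. Regard $Y=\pi H$ as a vector field on $\R^n$. Then $DY=-AS_HA^{-1}$, so $\operatorname{div}Y=-\tr S_H=-|H|^2$. Since $|Y|\le|H|$, the divergence theorem on $D_r$ gives $|H|^2\le n|H|/r$. Let $r\to\infty$.
\end{proof}

\section{Subharmonic functions}

\begin{pro}[\cite{fc,w}]\label{formula}
In the frames above,
\[
e_k(\log v)=\sum_i\la_ih_{iik},\qquad
\Delta\log v=|B|^2+\sum_{i,j,k}\la_i\la_jh_{ijk}h_{jik}.
\]
\end{pro}

\begin{proof}
Fix $k$. Extend $e_1,\dots,e_n$ by parallel transport along the geodesic with initial velocity $e_k$, and view $A$ as the matrix with columns $\pi e_j$. With primes denoting derivatives along the geodesic,
\[
(\log v)'=-\tr(A^{-1}A'),\qquad
(\log v)''=\tr\big((A^{-1}A')^2\big)-\tr(A^{-1}A'').
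\]
In $\R^{n+m}$ we have
\[
e_j'=B(e_k,e_j),\qquad
e_j''=(\nabla_{e_k}B)(e_k,e_j)-S_{B(e_k,e_j)}e_k.
\]
By \eqref{proj}, the $(i,j)$ entry of $A^{-1}A'$ at the initial point is $-\la_ih_{ijk}$. By the Codazzi equation, $\sum_k(\nabla_{e_k}B)(e_k,e_j)=\nabla^\perp_{e_j}H=0$. Hence the sum over $k$ of $\tr(A^{-1}A'')$ is
\[
-\sum_{j,k}\langle S_{B(e_k,e_j)}e_k,e_j\rangle=-|B|^2.
\]
Both formulas follow.
\end{proof}

Since $\Delta v^9=9v^9\big(\Delta\log v+9|\nabla\log v|^2\big)$, we obtain
\begin{equation}\label{v9}
\Delta v^9=9v^9\big(|B|^2+Q(\la,h)\big),
\end{equation}
where
\[
Q(\la,h)=\sum_{i,j,k}\la_i\la_jh_{ijk}h_{jik}+9\sum_kG_k^2,
\qquad G_k=\sum_i\la_ih_{iik}.
\]

We now treat $Q$ algebraically. Let $h_{ijk}=h_{ikj}$ be arbitrary real numbers, put $|h|^2=\sum_{i,j,k}h_{ijk}^2$, and let $\la_i\ge0$ be arbitrary numbers with
\begin{equation}\label{nine}
\prod_i(1+\la_i^2)\le9.
\end{equation}
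Separating the triples of distinct indices from the others gives
\begin{equation}\label{split}
|h|^2+Q(\la,h)=2\sum_{i<j<k}I_{ijk}+\sum_kII_k.
\end{equation}
Here, with $\xi_i=h_{ijk}$, $\xi_j=h_{jki}$ and $\xi_k=h_{kij}$,
\[
I_{ijk}=\xi_i^2+\xi_j^2+\xi_k^2
+\la_i\la_j\xi_i\xi_j+\la_j\la_k\xi_j\xi_k+\la_k\la_i\xi_k\xi_i.
\]
The term $II_k$ collects $9G_k^2$ and the triples $(k,k,k)$, $(j,j,k)$, $(j,k,j)$, $(k,j,j)$ with $j\ne k$. With $s_j=h_{jjk}$ and $t_j=h_{kjj}$, it equals
\[
II_k=9G_k^2+(1+\la_k^2)s_k^2
+\sum_{j\ne k}\big[(2+\la_j^2)s_j^2+t_j^2+2\la_j\la_ks_jt_j\big].
\]

For a given $k$, write $a=\la_k^2$ and $\sigma=\sum_{j\ne k}\la_j^2$. By \eqref{nine}, $(1+a)(1+\sigma)\le9$, that is, $\sigma\le(8-a)/(1+a)$. The identities
\begin{align*}
a(8-a)&=4(1+a)-(a-2)^2,\\
(a-2)(8-a)&=2(1+a)-(a-4)^2-2
\end{align*}
then give
\begin{equation}\label{asigma}
a\sigma\le4,\qquad (a-2)\sigma\le2,
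\end{equation}
the second inequality being trivial when $a\le2$.

\begin{lem}\label{l1}
Under \eqref{nine}, $I_{ijk}\ge0$.
\end{lem}

\begin{proof}
Among any three real numbers, some two have nonnegative product. By symmetry we may suppose $\xi_i\xi_j\ge0$, and we discard the term $\la_i\la_j\xi_i\xi_j$. As $\la_k^2(\la_i^2+\la_j^2)\le a\sigma\le4$, the other two cross terms satisfy
\[
|\la_k\xi_k(\la_i\xi_i+\la_j\xi_j)|
\le2|\xi_k|\sqrt{\xi_i^2+\xi_j^2}\le\xi_i^2+\xi_j^2+\xi_k^2.\qedhere
\]
\end{proof}

\begin{lem}\label{l2}
Under \eqref{nine}, $II_k\ge0$.
\end{lem}

\begin{proof}
Put
\[
T=\sum_{j\ne k}\la_js_j,\qquad U=\sum_{j\ne k}\la_j^2s_j^2,\qquad V=\sum_{j\ne k}s_j^2.
\]
Since $T=G_k-\la_ks_k$ and $1+a\le9$, the Cauchy--Schwarz inequality gives $T^2\le9G_k^2+(1+a)s_k^2$. Also $t_j^2+2\la_j\la_ks_jt_j\ge-a\la_j^2s_j^2$. Therefore
\[
II_k\ge T^2+2V-(a-1)U.
\]
Clearly $U\le\sigma V$. Moreover $2U\le T^2+\sigma V$, because
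\[
T^2+\sigma V-2U=\sum_{\substack{i<j\\ i,j\ne k}}(\la_is_j+\la_js_i)^2.
\]
We combine these two bounds with \eqref{asigma}. If $a\le3$, then
\[
(a-1)U\le\tfrac a3\cdot2U\le\tfrac a3(T^2+\sigma V)\le T^2+2V.
\]
If $a>3$, then
\[
(a-1)U=2U+(a-3)U\le T^2+(a-2)\sigma V\le T^2+2V.\qedhere
\]
\end{proof}

The strict inequality that we need now follows by homogeneity.

\begin{thm}\label{sub}
On $M$ we have $\Delta v^9\ge K_0|B|^2$, where
\[
K_0=9\Big(1-\frac{\log\beta_0}{\log3}\Big)>0.
\]
\end{thm}

\begin{proof}
Let $\tau=\log3/\log\beta_0>1$, and let $\la_i$ and $h_{ijk}$ be the singular values of $Df$ and the coefficients of $B$ at a point. By Bernoulli's inequality,
\[
\prod_i(1+\tau\la_i^2)\le\prod_i(1+\la_i^2)^\tau\le\beta_0^{2\tau}=9.
\]
So \eqref{split} and the two lemmas apply to the numbers $\sqrt\tau\,\la_i$. Since $Q$ is homogeneous of degree two in $\la$, they give $|h|^2+\tau Q(\la,h)\ge0$. As $|h|\le|B|$, we get $Q(\la,h)\ge-|B|^2/\tau$. Insert this in \eqref{v9} and use $v\ge1$.
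\end{proof}

\section{Curvature estimates}

Put $M_r=M\cap\{|X|<r\}$, and let $X^\perp$ be the normal part of $X$. By Lemma \ref{min}, $M$ is a properly embedded minimal submanifold through the origin. The classical mean value formula (\cite[Proposition 1.15]{cm}, with the inner radius tending to $0$) states that for every smooth function $u$ on such a submanifold and every $R>0$,
\begin{equation}\label{mv}
\begin{aligned}
R^{-n}\int_{M_R}u={}&\omega_nu(0)+\int_{M_R}u\,\frac{|X^\perp|^2}{|X|^{n+2}}\\
&+\frac12\int_0^Rr^{-n-1}\Big(\int_{M_r}(r^2-|X|^2)\,\Delta u\Big)\,dr.
\end{aligned}
\end{equation}
It results from the coarea formula and Green's identity for the functions $u$ and $r^2-|X|^2$ on $M_r$.

\begin{thm}\label{decay}
Let $E(r)=r^{2-n}\int_{D_r}|D^2f|^2\,dx$. Then
\[
\int_0^\infty E(r)\,\frac{dr}r<\infty.
\]
In particular, $E(R_l)\to0$ for some sequence $R_l\to\infty$.
\end{thm}

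\begin{proof}
Take $u=v^9$ in \eqref{mv}. The set $M_R$ lies over $D_R$, and the volume element is $v\,dx$ with $1\le v\le3$. So the left side is at most $3^{10}\omega_n$. By Theorem \ref{sub}, all integrands on the right are nonnegative. Over $D_{r/4}$, \eqref{comp} gives $r^2-|X|^2\ge\frac7{16}r^2$ and $\Delta u\ge27^{-2}K_0|D^2f|^2$. Hence
\[
\int_{M_r}(r^2-|X|^2)\,\Delta u\ge c\,r^nE(r/4)
\]
with $c=c(n,\beta_0)>0$. Thus $\int_0^RE(r/4)\,dr/r$ is bounded independently of $R$.
\end{proof}

\section{The Bernstein type result}

\begin{proof}[Proof of Theorem \ref{main}]
With $R_l$ as in Theorem \ref{decay}, put $f_l(x)=f(R_lx)/R_l$. These maps are uniformly Lipschitz, vanish at $0$, and satisfy
\[
\int_{D_1}|D^2f_l|^2\,dx=E(R_l)\to0.
\]
By the Poincar\'e inequality, after passing to a subsequence, $Df_l$ converges to a constant matrix $L$ in $L^2(D_1)$ and almost everywhere. By the Arzel\`a--Ascoli theorem, we may also assume that $f_l$ converges uniformly on $D_1$. The limit vanishes at $0$ and has weak derivative $L$, so it is $x\mapsto Lx$. Dominated convergence gives
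\begin{align*}
R_l^{-n}\Vol(M_{R_l})
&=\int_{\{|x|^2+|f_l(x)|^2<1\}}\big[\det(I+Df_l^TDf_l)\big]^{1/2}dx\\
&\longrightarrow\int_{\{|x|^2+|Lx|^2<1\}}\big[\det(I+L^TL)\big]^{1/2}dx=\omega_n,
\end{align*}
since the last integral is the volume of the unit ball in the $n$-plane $\{(x,Lx)\}$.

Now take $u=1$ and $R=R_l$ in \eqref{mv}, and let $l\to\infty$. We obtain
\[
\int_M\frac{|X^\perp|^2}{|X|^{n+2}}=0.
\]
So $X$ is everywhere tangent to $M$, which means that $f(x)=Df(x)\,x$. Then $f(tx)/t$ is independent of $t>0$, and letting $t\to0$ gives $f(x)=Df(0)\,x$.
\end{proof}

\medskip
\noindent\textbf{Final remarks}

\medskip
No choice of exponent carries the pointwise argument beyond $3$. Let $n\ge3$, and take $\la_1^2=\la_2^2=v-1$ and $h_{123}=h_{132}=-h_{213}=-h_{231}=1$, with all other $\la_i$ and $h_{\alpha jk}$ equal to zero. These data are trace free, and Proposition \ref{formula} gives $\nabla v=0$ and $\Delta\log v=2(3-v)$.

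The proof above is global, and we have not reproved the local estimates of \cite{jxy}. Nor does it reach the endpoint $\beta_0=3$, which lies outside Theorem \ref{main} and was settled for minimal graphs in \cite{jxy3} by further arguments.

\begin{thebibliography}{99}

\bibitem{a} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{b} J. L. M. Barbosa, \emph{An extrinsic rigidity theorem for minimal immersions from $S^2$ into $S^n$}, J. Differential Geom. \textbf{14} (1979), 355--368.

\bibitem{co} S. S. Chern and R. Osserman, \emph{Complete minimal surfaces in Euclidean $n$-space}, J. Analyse Math. \textbf{19} (1967), 15--34.

\bibitem{cm} T. H. Colding and W. P. Minicozzi II, \emph{A course in minimal surfaces}, Grad. Stud. Math. 121, Amer. Math. Soc., 2011.

\bibitem{djx} Q. Ding, J. Jost and Y. L. Xin, \emph{Minimal graphs of arbitrary codimension in Euclidean space with bounded $2$-dilation}, arXiv:2109.09383.

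\bibitem{eh} K. Ecker and G. Huisken, \emph{A Bernstein result for minimal graphs of controlled growth}, J. Differential Geom. \textbf{31} (1990), 397--400.

\bibitem{fc} D. Fischer-Colbrie, \emph{Some rigidity theorems for minimal submanifolds of the sphere}, Acta Math. \textbf{145} (1980), 29--46.

\bibitem{f} W. H. Fleming, \emph{On the oriented Plateau problem}, Rend. Circ. Mat. Palermo (2) \textbf{11} (1962), 69--90.

\bibitem{hjw} S. Hildebrandt, J. Jost and K.-O. Widman, \emph{Harmonic mappings and minimal submanifolds}, Invent. Math. \textbf{62} (1980), 269--298.

\bibitem{jx} J. Jost and Y. L. Xin, \emph{Bernstein type theorems for higher codimension}, Calc. Var. Partial Differential Equations \textbf{9} (1999), 277--296.

\bibitem{jxy} J. Jost, Y. L. Xin and L. Yang, \emph{The Gauss image of entire graphs of higher codimension and Bernstein type theorems}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 711--737.

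\bibitem{jxy2} J. Jost, Y. L. Xin and L. Yang, \emph{The geometry of Grassmannian manifolds and Bernstein-type theorems for higher codimension}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 1--39.

\bibitem{jxy3} J. Jost, Y. L. Xin and L. Yang, \emph{A spherical Bernstein theorem for minimal submanifolds of higher codimension}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No. 166.

\bibitem{lo} H. B. Lawson and R. Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. \textbf{139} (1977), 1--17.

\bibitem{m} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{s} I. M. C. Salavessa, \emph{Graphs with parallel mean curvature}, Proc. Amer. Math. Soc. \textbf{107} (1989), 449--458.

\bibitem{w} M.-T. Wang, \emph{On graphic Bernstein type results in higher codimension}, Trans. Amer. Math. Soc. \textbf{355} (2003), 265--271.

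\end{thebibliography}

\end{document}
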